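\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemp}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Spinc}{{\rm Spin}^c}
\newcommand{\hq}{/\!/}

\title{Continuous T-duality and twisted bordism\\ for general circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend T-duality of general circle bundles to odd twists, the graded twists whose degree $1$ class is non-trivial along the fibres, and show that the duality is then stronger in two ways. It holds in twisted $\Spinc$ bordism, hence in every $\Spinc$-oriented theory. It also belongs to a continuous family of dualities: an odd pair is a bundle of lines in a canonical $\RP^3$-bundle with flux, and all such bundles of lines have the same twisted bordism. Over a base of dimension at most $3$ these dualities account for all fibrewise equivalences of twisted $K$-theory between odd pairs, and this bound is sharp. We characterize T-duality among them by naturality and work out some examples.
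\end{abstract}

\tableofcontents

\section{Introduction}

Topological T-duality relates circle bundles carrying degree $3$ integral classes in such a way that twisted $K$-theory is preserved, although the topology of the bundle changes. It was formulated for principal bundles in \cite{bem}, \cite{bs} and extended to arbitrary circle bundles by Baraglia \cite{bar1}.

We recall his result. Let $\pi : E \to M$ be a circle bundle with orientation class $\xi \in H^1(M,\Z_2)$ and twisted Chern class $c_1(E) \in H^2(M,\Z_\xi)$, and let $h \in H^3(E,\Z)$. Then there is a pair $(\hat{E},\hat{h})$ such that
\begin{itemize}
\item $\hat{E}$ has orientation class $\xi$,
\item $\pi_* h = c_1(\hat{E})$ and $\hat{\pi}_* \hat{h} = c_1(E)$,
\item $h$ and $\hat{h}$ agree on the correspondence space $F = E \times_M \hat{E}$,
\end{itemize}
and, when $M$ is a manifold with a finite good cover, an isomorphism
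\begin{equation*}
K^*(E,h) \simeq K^{*-1}(\hat{E},(\xi,\hat{h})).
\end{equation*}
Mathai and Rosenberg \cite{mr} gave two further constructions of the dual. The theory has since been extended to torus bundles with monodromy \cite{bar2}, to equivariant $K$-theory \cite{ds2} and to $KR$-theory \cite{bar3}.\\

As this isomorphism shows, the natural twists on a general circle bundle are graded twists $\tau = (\alpha,h) \in H^1(E,\Z_2) \times H^3(E,\Z)$. We call $(E,\tau)$ {\em even} if $\alpha$ is pulled back from $M$, and {\em odd} if $\alpha$ is non-zero on the fibres. By \cite{bar2}, a T-dual in the sense of that paper exists exactly for the even pairs. A single circle with an odd twist is treated by Gomi and Thiang \cite{gt}, who express its dual through the graded $K$-theory of a frieze group. Here we consider all odd pairs. They turn out to have many duals, and far more than $K$-theory is preserved.

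An odd circle bundle is the projectivization $\PP(W)$ of a real rank $2$ bundle, with $\alpha$ the class of the tautological line bundle. We define an {\em envelope} to be a real rank $4$ bundle $U \to M$ with a class $h \in H^3(\PP(U),\Z)$ such that
\begin{itemize}
\item $h$ restricts to a generator on each fibre $\RP^3$,
\item the mod $2$ fibre integral of $\alpha h$ is zero.
\end{itemize}
Each rank $2$ subbundle $W \subset U$ gives an odd pair $(\PP(W),(\alpha,h))$, which we call a {\em line} in the envelope. Proposition \ref{exist} says that every odd pair is a line in an envelope, uniquely up to isomorphism. We call two odd pairs {\em dual} if they are lines in the same envelope. The {\em T-dual} of $\PP(W)$ is the orthogonal line $\PP(W^\perp)$. Passing to it exchanges $\pi_* h$ with the Euler class of $W$, which is half of $c_1(E)$.\\

Our main result is Proposition \ref{main}. For any two dual odd pairs $(E,\tau)$, $(E',\tau')$ over any CW complex, and any module $R$ over the bordism spectrum $M\Spinc$, there are degree preserving isomorphisms
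\begin{equation*}
R_*(E,\tau) \simeq R_*(E',\tau'), \qquad R^*(E,\tau) \simeq R^*(E',\tau').
\end{equation*}
This covers twisted $\Spinc$ bordism and twisted connective and periodic $K$-theory. The duals of a pair are parametrized by the sections of the Grassmann bundle of $U$. There can be infinitely many, and a non-orientable bundle can be dual to a product. In periodic $K$-theory all of them are also dual to the $3$-sphere bundle $S(U)$ with two units of flux along the fibre (Proposition \ref{sphere}). For even pairs neither the extension to bordism nor the freedom to move the line is available (Section \ref{even}).\\

It is natural to ask whether these are all the dualities. In Proposition \ref{converse} we show that for $\dim M \le 3$ two odd pairs have equivalent twisted $K$-theory over $M$ if and only if they are dual, and that this is decided by two mod $2$ characteristic classes. This converse is false over $\CP^2$. For arbitrary bases we prove a uniqueness statement for T-duality: apart from the identity, it is the only natural bijection of odd pairs which preserves twisted $K$-theory over the base (Proposition \ref{rigid}). Section \ref{examps} contains examples, including an exact sequence for ${\rm Pin}^c$ bordism and the twisted $K$-theory of all odd pairs over closed surfaces.\\

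The envelope is a projective analogue of the sphere bundle with Thom class used by Bunke and Schick \cite{bs}, and our use of classifying spaces follows \cite{bs}, \cite{mr}. In string theory an odd twist corresponds to a Wilson line for $(-1)^{F_L}$. Such circle compactifications are known to be self-dual, with an enhanced ${\rm SU}(2)$ symmetry at the self-dual radius, see Hellerman \cite{hel}. Our results can be viewed as a topological counterpart of this for families. The proofs make no use of it.

\section{Twisted cohomology theories}

Throughout, $M$ is a connected CW complex and bundle maps cover the identity of $M$. Vector bundles are real and carry metrics unless stated otherwise. We write $\beta : H^2(X,\Z_2) \to H^3(X,\Z)$ for the Bockstein, and we often omit pull-backs and restrictions from the notation. References for this section are \cite{abg1}, \cite{abg2}, \cite{hj}.

\subsection{Graded twists}

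There is a fibration of infinite loop spaces $B\Spinc \to B{\rm O} \to \mathcal{T}$, where as a space $\mathcal{T} \simeq K(\Z_2,1) \times K(\Z,3)$. A {\em twist} on $X$ is a map $X \to \mathcal{T}$. Homotopy classes of twists correspond to isomorphism classes of graded gerbes. A vector bundle $N$ determines a twist $L(N)$, its lifting gerbe, and
\begin{equation}\label{lift}
L(N \oplus N') = L(N) + L(N'), \qquad 2L(N) = 0, \qquad L(N) = \beta w_2(N) \ \text{ if } w_1(N) = 0.
\end{equation}
We write $(\alpha,h)$ for $L(\lambda) + h$, where $\lambda$ is the line bundle with $w_1(\lambda) = \alpha$. Note that $-(\alpha,h) = (\alpha,-h)$.

Let $\Omega = M\Spinc$. This is a connective commutative ring spectrum with $\pi_0 \Omega = \Z$. Its $\Spinc$ orientation yields an infinite loop map $\mathcal{T} \to B{\rm GL}_1(\Omega)$. Thus a twist $\tau$ gives a local system $\Omega_\tau$ of invertible $\Omega$-modules, sums of twists give tensor products, and $\Omega_{L(N)} = \Omega \wedge S^{N - {\rm rank}(N)}$. For an $\Omega$-module $R$ put
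\begin{equation*}
R_k(X,\tau) = \pi_k \, {\rm colim}_X (R \otimes_\Omega \Omega_\tau), \qquad
R^k(X,\tau) = \pi_{-k} \, {\rm lim}_X (R \otimes_\Omega \Omega_\tau),
\end{equation*}
using homotopy limits and colimits. Then $\Omega_*(X,\tau)$ is twisted $\Spinc$ bordism. For $R = K$, with the Atiyah-Bott-Shapiro orientation, we get the usual twisted $K$-theory without support conditions \cite{hj}, \cite{hs}. Conventions differ by the sign of $h$, which affects none of our statements.

\subsection{Theories over a base}

For a fibre bundle $X \to M$ with twist $\tau$, let $\Omega_M(X,\tau)$ be the local system of $\Omega$-modules on $M$ whose value at $m$ is the colimit of $\Omega_\tau$ over $X_m$. Put $K_M(X,\tau) = K \otimes_\Omega \Omega_M(X,\tau)$. A map of local systems is an equivalence if it is one at each point of $M$. Moreover
\begin{equation}\label{global}
\begin{aligned}
R_k(X,\tau) &= \pi_k \, {\rm colim}_M \big( R \otimes_\Omega \Omega_M(X,\tau) \big), \\
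R^k(X,\tau) &= \pi_{-k} \, {\rm lim}_M \, {\rm Hom}_\Omega \big( \Omega_M(X,-\tau) , R \big).
\end{aligned}
\end{equation}

{\bf Push-forward}: a map $f : Y \to X$ over $M$ induces $f_* : \Omega_M(Y,f^*\tau) \to \Omega_M(X,\tau)$.\\

{\bf Umkehr map}: let $Z' \to Z$ be a smooth map of closed manifolds of equal dimension, equivariant for a compact Lie group. Let $\sigma : Y \to X$ be the induced map of associated bundles over $M$, and $T_Y, T_X$ the vertical tangent bundles. An equivariant embedding of $Z'$ in a representation embeds $Y$ in $X \times_M A$, for a vector bundle $A \to M$. Collapsing onto a tubular neighbourhood and desuspending by $A$ gives
\begin{equation}\label{umkehr}
\sigma^! : \Omega_M(X,\tau) \to \Omega_M\big( Y , \sigma^*\tau + L(\sigma^* T_X) - L(T_Y) \big).
\end{equation}
On $\pi_0$ of a fibre, $\sigma^!$ takes the class of a regular value to a signed sum of the classes of its preimages.\\

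The Thom space of the M\"obius band is $\RP^2$. So for an odd pair $(E,\tau)$ each fibre of $\Omega_M(E,\tau)$ is the cofibre $\Omega/2$ of multiplication by $2$. Its group $\pi_0 = \Z_2$ is generated by a point.

\begin{lemp}\label{point}
For odd pairs, a map $\Omega_M(E',\tau') \to \Omega_M(E,\tau)$ which is non-zero on $\pi_0$ of each fibre is an equivalence.
\begin{proof}
Let $C$ be the cofibre of the map $\Omega/2 \to \Omega/2$ at a point of $M$. The spectrum $H\Z \otimes_\Omega \Omega/2 = H\Z_2$ is concentrated in degree $0$, so the hypothesis gives $H\Z \otimes_\Omega C = 0$. Since $C$ is bounded below, its lowest non-zero homotopy group would survive in $H\Z \otimes_\Omega C$. Hence $C = 0$.
\end{proof}
\end{lemp}

\section{Odd pairs and envelopes}

\subsection{Classification of odd pairs}

Two pairs are {\em isomorphic} if there is a bundle isomorphism matching the classes $(\alpha,h)$. For a closed manifold $Z$ let $\cM(Z) = {\rm Map}(Z,K(\Z,3))$, so that $\pi_i \cM(Z) = H^{3-i}(Z,\Z)$. If a compact Lie group $G$ acts on $Z$, then the Borel construction $\cM(Z) \hq G$ classifies principal $G$-bundles together with a degree $3$ integral class on the associated $Z$-bundle. We use CW models for all such spaces.

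\begin{prop}\label{class}
Every odd pair is isomorphic to $(\PP(W),(\alpha,h))$, where $W$ has rank $2$ and $\alpha$ is the tautological class. Odd pairs are classified by $\cR = \cM(\RP^1) \hq {\rm O}(2)$. Define
\begin{equation*}
\xi = w_1(W), \qquad c = e(W) \in H^2(M,\Z_\xi), \qquad \hat{c} = \pi_* h \in H^2(M,\Z_\xi).
\end{equation*}
The non-zero homotopy groups of $\cR$ are $\pi_1 = \Z_2$, detected by $\xi$, $\pi_2 = \Z^2$, with coordinates $(c,\hat{c})$, and $\pi_3 = \Z$. If $\tilde{\cR}$ is the universal cover, then $H^2(\cR,\Z_\xi)$ injects into $H^2(\tilde{\cR},\Z) = \Z^2$.
\begin{proof}
The double cover of $E$ defined by $\alpha$ is a circle bundle with a free involution. The homeomorphisms of $S^1$ commuting with $-1$ form a double cover of ${\rm Homeo}(\RP^1)$, and the inclusion of ${\rm O}(2)$ in this group is a homotopy equivalence. So the double cover is $S(W) \to \PP(W)$ for some $W$, and any isomorphism of odd pairs is fibre homotopic to one induced by an isometry. This proves the first two claims.

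The homotopy groups follow from the fibration $\cM(\RP^1) \to \cR \to B{\rm O}(2)$. The last claim follows from the spectral sequence of $\tilde{\cR} \to \cR \to B\Z_2$, since $H^2(B\Z_2,\Z_\xi) = 0$ and $H^1(\tilde{\cR},\Z) = 0$.
\end{proof}
\end{prop}

The class $c$ is the twisted Chern class of $S(W)$, so $c_1(E) = 2c$. The Gysin sequence of $E$ then gives $2c\hat{c} = 0$.

\subsection{Envelopes}\label{envs}

Let $U \to M$ have rank $4$, let $\lambda$ be the tautological line bundle on $\PP(U)$ and put $\alpha = w_1(\lambda)$. Suppose that $h \in H^3(\PP(U),\Z)$ restricts to a generator on each fibre. Then $h$ orients $U$. By the Leray-Hirsch theorem there are unique classes $\epsilon_i \in H^i(M,\Z_2)$ with
\begin{equation}\label{eps}
h = \alpha^3 + \epsilon_1 \alpha^2 + \epsilon_2 \alpha + \epsilon_3 \pmod 2.
\end{equation}
The fibre integral of $\alpha^4$ is $w_1(U) = 0$, so that of $\alpha h$ is $\epsilon_1$.

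\begin{defn}
We call $(U,h)$ an {\em envelope} if $\epsilon_1 = 0$. A {\em line} in $(U,h)$ is the odd pair obtained by restricting $\tau = (\alpha,h)$ to $\PP(W)$, for a rank $2$ subbundle $W \subset U$. An isomorphism of envelopes is an isometry matching the classes $h$.
\end{defn}

Let $\cM_1 \subset \cM(\RP^3)$ be the component of the generator. Its non-zero homotopy groups are $\pi_1 = \Z_2$ and $\pi_3 = \Z$. The class $\epsilon_1$ is non-zero on $\pi_1 \cM_1$. Indeed, if $h_0$ generates $H^3(\RP^3,\Z)$ and $\theta$ is the generator in degree $1$ on $S^1$, then $h_0 + \beta(\theta\alpha)$ on $S^1 \times \RP^3$ has $\epsilon_1 = \theta$.

Put $G = {\rm S}({\rm O}(2) \times {\rm O}(2))$. Let $\cB$ and $\cS$ be the double covers of $\cM_1 \hq {\rm SO}(4)$ and $\cM_1 \hq G$ defined by $\epsilon_1$. Every envelope is pulled back from $\cB$, and every envelope with a chosen line is pulled back from $\cS$. Over $\cM_1$ these double covers restrict to the universal cover, so we have fibrations
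\begin{equation}\label{fibs}
K(\Z,3) \to \cB \to B{\rm SO}(4), \qquad K(\Z,3) \to \cS \to BG.
\end{equation}

\section{Topological T-duality of odd pairs}

\begin{prop}\label{exist}
Every odd pair is isomorphic to a line $\PP(W)$ in an envelope $(U,h)$, and the triple $(U,h,W)$ is unique up to isomorphism. For any such triple $\pi_* (h|_{\PP(W)}) = e(W^\perp)$.
\begin{proof}
The orientation of $U$ identifies the orientation systems of $W$ and $W^\perp$, so both sides of the formula lie in $H^2(M,\Z_\xi)$. We first prove it after multiplication by $2$, using the Thom class argument of \cite{ds1}.

The pull-back $\tilde{h}$ of $h$ to $S(U)$ has fibre integral $2$. Its coboundary in $H^4(D(U),S(U);\Z)$ is therefore twice the Thom class of $U$. Restricted to $(D(W),S(W))$, this becomes $2e(W^\perp)$ times the Thom class of $W$. So $\tilde{h}|_{S(W)}$ has fibre integral $2e(W^\perp)$, up to a universal sign which we absorb in the convention for orienting $U$. Since $S(W) \to \PP(W)$ has degree $2$, we obtain
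\begin{equation}\label{twice}
2\pi_* (h|_{\PP(W)}) = 2e(W^\perp).
\end{equation}

Restriction to the line defines a map $\cS \to \cR$. By (\ref{fibs}) the non-zero homotopy groups of $\cS$ are $\pi_1 = \Z_2$, $\pi_2 = \Z^2$ and $\pi_3 = \Z$. The map is an isomorphism on $\pi_1$, which on both sides is detected by $w_1(W)$. On $\pi_3$ it is the isomorphism $H^0(\RP^3,\Z) \to H^0(\RP^1,\Z)$. The classes $e(W),e(W^\perp)$ are coordinates on $\pi_2 \cS$, and (\ref{twice}) over $S^2$ shows that they correspond to $c,\hat{c}$. So $\cS \to \cR$ is a homotopy equivalence. In the sequence
\begin{equation*}
[M,\cS] \longrightarrow \{ \text{isomorphism classes of triples } (U,h,W) \} \longrightarrow [M,\cR]
\end{equation*}
the first map is onto and the composition is bijective. Hence the second map is bijective, which is existence and uniqueness. Finally $H^2(\cR,\Z_\xi)$ is torsion-free, so we may cancel the factor $2$ in (\ref{twice}) in the universal case.
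\end{proof}
\end{prop}

\begin{defn}
Two odd pairs are {\em dual} if their envelopes are isomorphic. The {\em T-dual} of the line $\PP(W)$ is the line $\PP(W^\perp)$.
\end{defn}

By Proposition \ref{exist}, every odd pair has a T-dual, unique up to isomorphism. T-duality is an involution, commutes with pull-backs, and takes $(\xi,c,\hat{c})$ to $(\xi,\hat{c},c)$.

\begin{rem}
We have avoided a definition by relations in cohomology because, already for even pairs, the three conditions in the introduction do not determine the dual. Let $M$ be the $3$-skeleton of $B\Z_3 \times B\Z_3$, let $x,y$ generate $H^1(M,\Z_3)$ and let $\beta_3$ be the integral Bockstein. Take T-dual principal bundles $(E,h)$, $(\hat{E},\hat{h})$ with Chern classes $\beta_3 x$, $\beta_3 y$. The class $\nu = \beta_3(xy)$ is non-zero, but it vanishes on $F$, where $x$ and $y$ have integral lifts. So $\hat{h} + \nu$ satisfies the three conditions too. Since $H^1(M,\Z) = 0$, the class $\nu$ is non-zero on $\hat{E}$. Since also $\beta_3 y \neq -\beta_3 y$, every bundle automorphism of $\hat{E}$ is homotopic to the identity. The two duals are thus not isomorphic. The uniqueness in \cite[Proposition 4.1]{bar1} therefore needs a further condition, such as the Thom class of \cite{bs} or the naturality of \cite{mr}.
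\end{rem}

\section{Duality of twisted bordism and $K$-theory}

\subsection{Twisted bordism}

We compare two lines by including one in $\PP(U)$ and projecting onto the other. Orthogonal projection onto $\PP(W)$ is undefined along $\PP(W^\perp)$, so we blow up this locus. The blow-up changes the twist, and the flux of an envelope cancels that change exactly.

\begin{prop}\label{main}
Let $(E,\tau)$ and $(E',\tau')$ be dual odd pairs. Then there is an equivalence $\Omega_M(E',\tau') \simeq \Omega_M(E,\tau)$. For every $\Omega$-module $R$ and every twist $\gamma$ on $M$ there are isomorphisms
\begin{equation*}
R_*(E',\tau' + \gamma) \simeq R_*(E,\tau + \gamma), \qquad R^*(E',\tau' + \gamma) \simeq R^*(E,\tau + \gamma).
\end{equation*}
\begin{proof}
Write $E = \PP(W)$ and $E' = \PP(W')$ as lines in an envelope $(U,h)$. Put $P = \PP(U)$, and let $\tau$ also denote $(\alpha,h)$ on $P$. Let $\mu$ be the tautological line bundle of $E$. The vertical bundle $V = {\rm Hom}(\mu,W/\mu)$ of $E$ has $w_1(V) = \xi$. Define
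\begin{equation*}
Y = \{ (l,k) \in P \times_M E \; | \; l \subset k \oplus W^\perp \},
\end{equation*}
with projections
\begin{equation*}\xymatrix{
& Y \ar[dl]_\sigma \ar[dr]^r & \\
P & & E.
}
\end{equation*}
The map $\sigma$ is a fibrewise diffeomorphism over the complement of $\PP(W^\perp)$. The map $r$ is the $\RP^2$-bundle $\PP(\mu \oplus W^\perp)$, whose tautological bundle is $\lambda$, and it has the section $s(k) = (k,k)$.

The space $Y$ is the zero set of the section of $\ell = {\rm Hom}(\lambda,W/\mu)$ given by orthogonal projection. For fixed $k$ this section is a non-zero linear form on $U$, so it is fibrewise transverse to zero. Therefore
\begin{equation}\label{tangent}
T_Y \oplus \ell \simeq \sigma^* T_P \oplus V, \qquad \ell \simeq \lambda \otimes \mu \otimes V.
\end{equation}

\begin{lemp}\label{key}
On $Y$ the twists $\sigma^*\tau + L(\ell) - L(V)$ and $r^*\tau$ are homotopic.
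\end{lemp}

The lemma is proved below. Choose such a homotopy. The map $\sigma$ is associated to an ${\rm O}(2) \times {\rm O}(2)$-equivariant map of closed $3$-manifolds, so (\ref{umkehr}) and (\ref{tangent}) give a map
\begin{equation}\label{rho}
\rho : \Omega_M(P,\tau) \xrightarrow{\ \sigma^! \ } \Omega_M(Y,r^*\tau) \xrightarrow{\ r_* \ } \Omega_M(E,\tau).
\end{equation}
At $m \in M$ the source and target both have $\pi_0 = \Z_2$, generated by any point of $P_m$ or $E_m$. A point of $P_m$ outside $\PP(W^\perp)$ is a regular value of $\sigma$ with one preimage. So $\rho$ takes the class of a point to the class of a point.

The same is then true of $\rho \circ i_*$, where $i : E' \to P$ is the inclusion. By Lemma \ref{point},
\begin{equation*}
\rho \circ i_* : \Omega_M(E',\tau') \to \Omega_M(E,\tau)
\end{equation*}
is an equivalence. Since $(U,-h)$ is also an envelope, we have an equivalence for the twists $-\tau',-\tau$ as well. Now tensor with $\Omega_{\pm\gamma}$ and apply (\ref{global}).
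\end{proof}
\end{prop}

\begin{proof}[Proof of Lemma \ref{key}]
Put $a = w_1(\mu)$ and $N = \lambda \oplus \mu \oplus V \oplus \ell$. The four summands have classes $\alpha$, $a$, $\xi$ and $\alpha + a + \xi$, so
\begin{equation*}
w_1(N) = 0, \qquad w_2(N) = \alpha a + \alpha \xi + a \xi + (\alpha + a + \xi)^2.
\end{equation*}
The Bockstein vanishes on squares of degree $1$ classes. By (\ref{lift}) the difference of the two twists is therefore the ungraded class
\begin{equation*}
d = \sigma^* h - r^* h + \beta(\alpha a + \alpha \xi + a \xi) \in H^3(Y,\Z).
\end{equation*}
On the section $s$ we have $\alpha = a$ and $\sigma^* h = r^* h$. Hence $s^* d = \beta(a^2) = 0$, and $d$ comes from $H^3(Y,s(E);\Z)$.

The reduced integral cohomology of $\RP^2$ is a single $\Z_2$ in degree $2$, and it maps isomorphically to $H^2(\RP^2,\Z_2)$. The Leray-Serre spectral sequence of $r$ thus gives an isomorphism $H^3(Y,s(E);\Z) \simeq H^1(E,\Z_2)$, which is reduction mod $2$ followed by the fibre integral $r_*$. It remains to check that $r_* d = 0$ mod $2$.

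For the projective bundle $\PP(\mu \oplus W^\perp)$ we have
\begin{equation*}
r_* 1 = r_* \alpha = 0, \qquad r_* \alpha^2 = 1, \qquad r_* \alpha^3 = w_1(\mu \oplus W^\perp) = a + \xi.
\end{equation*}
So $r_* r^* h = 0$, and (\ref{eps}) gives $r_* \sigma^* h = a + \xi + \epsilon_1$. The last term of $d$ reduces to
\begin{equation*}
Sq^1(\alpha a + \alpha \xi + a \xi) = \alpha^2 (a + \xi) + \alpha (a + \xi)^2 + Sq^1(a\xi),
\end{equation*}
whose fibre integral is $a + \xi$. Adding up, $r_* d = \epsilon_1 = 0$.
\end{proof}

\begin{rem}
The exceptional divisor in $Y$ is the correspondence space $F = E \times_M \hat{E}$ of $E$ and its T-dual. Writing $(\alpha,h)$ and $(\hat{\alpha},\hat{h})$ for the twists on $E$ and $\hat{E}$, the equation $d = 0$ restricts on $F$ to
\begin{equation*}
\hat{h} - h = \beta(\alpha\hat{\alpha} + \xi\alpha + \xi\hat{\alpha}).
\end{equation*}
For odd pairs this replaces the condition that the fluxes agree on $F$.
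\end{rem}

\subsection{Twisted $K$-theory and the sphere bundle}

In periodic $K$-theory the common value of the groups in Proposition \ref{main} can be described without choosing a line.

\begin{prop}\label{sphere}
Let $(E,\tau)$ be an odd pair with envelope $(U,h)$, and let $\tilde{h}$ be the pull-back of $h$ to $S(U)$. Then $K_M(S(U),\tilde{h}) \simeq K_M(E,\tau)$ and
\begin{equation*}
K^*(E,\tau) \simeq K^*(S(U),\tilde{h}).
\end{equation*}
\begin{proof}
The double cover $j : S(U) \to \PP(U)$ pulls $(\alpha,h)$ back to $\tilde{h}$. With $\rho$ as in (\ref{rho}) we obtain a map $\rho \circ j_* : K_M(S(U),\tilde{h}) \to K_M(E,\tau)$. The twisted $K$-homology of $S^3$ with two units of flux is $\Z_2$ in even degree, generated by a point, and zero in odd degree. The same holds for the odd circle. As $\rho \circ j_*$ preserves the class of a point, it is an equivalence. The statement in cohomology follows on applying this to $(U,-h)$ and using (\ref{global}).
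\end{proof}
\end{prop}

\section{Converse results}

\subsection{Bases of low dimension}

Restricting (\ref{eps}) to a line gives $h + \alpha^3 = \epsilon_2 \alpha + \epsilon_3$ in $H^3(E,\Z_2)$. Since $1,\alpha$ is a basis of $H^*(E,\Z_2)$ over $H^*(M,\Z_2)$, the classes $\epsilon_2,\epsilon_3$ can be read off from the odd pair itself. The relation $\alpha^2 = \xi\alpha + w_2(W)$ gives
\begin{equation}\label{eps2}
\epsilon_2 = c + \hat{c} + \xi^2 \pmod 2.
\end{equation}

\begin{prop}\label{converse}
Suppose $\dim M \le 3$. For odd pairs $(E,\tau)$, $(E',\tau')$ the following are equivalent:
\begin{itemize}
\item[(i)] the pairs are dual,
\item[(ii)] $\Omega_M(E,\tau) \simeq \Omega_M(E',\tau')$ as local systems of $\Omega$-modules,
\item[(iii)] $K_M(E,\tau) \simeq K_M(E',\tau')$ as local systems of $K$-modules,
\item[(iv)] the pairs have the same classes $\epsilon_2$ and $\epsilon_3$.
\end{itemize}
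Over $\CP^2$ there are pairs satisfying (ii), (iii) and (iv) but not (i).
\begin{proof}
We already know that (i) implies (ii) and (iv), and that (ii) implies (iii). Consider the maps
\begin{equation*}
\epsilon = (\epsilon_2,\epsilon_3) : \cB \to K(\Z_2,2) \times K(\Z_2,3), \qquad f : \cB \to B{\rm Aut}_K(K/2),
\end{equation*}
where $f$ classifies $K_{\cB}(S(U),\tilde{h})$. We claim that both are isomorphisms on $\pi_i$ for $i \le 3$. If so, both are injective on homotopy classes of maps from $M$. Choose maps $M \to \cB$ inducing the two envelopes. They become homotopic after $\epsilon$ if (iv) holds, and by Proposition \ref{sphere} they become homotopic after $f$ if (iii) holds. In either case they are homotopic, which gives (i).

We turn to the claim. The cofibre sequence defining $K/2$ shows that ${\rm Hom}_K(K/2,K/2)$ has homotopy group $\Z_2$ in every degree. Hence $B{\rm Aut}_K(K/2)$ is simply connected, with $\pi_2 = \pi_3 = \Z_2$.

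By (\ref{fibs}), $\cB$ is simply connected, $\pi_2 \cB = \Z_2$, and $\pi_3 \cB$ is a quotient of $\Z$. The integer $n$ corresponds to the trivial bundle over $S^3$ with flux $h_0 + n\eta$, where $\eta$ generates $H^3(S^3,\Z)$. Quaternion multiplication $(q,v) \mapsto (q,qv)$ is an automorphism of this bundle. It pulls $h_0$ back to $h_0 \pm 2\eta$, because $S^3 \to \RP^3$ has degree $2$. So $\pi_3 \cB$ has order at most $2$.

It now suffices to show that $\epsilon$ and $f$ are non-zero on $\pi_2$ and $\pi_3$. For $\pi_2$ take $\RP^3 \to S^2$ with twist $(\alpha,0)$. Here $\epsilon_2 \neq 0$ by (\ref{eps2}). Also $K_0(\RP^3,(\alpha,0)) = \tilde{K}_1(\RP^4) = \Z_4$, whereas the constant system $K/2$ on $S^2$ gives $\Z_2 \oplus \Z_2$. For $\pi_3$ take $S^3 \times S^1$ with twist $(\theta,\eta)$. Here $\epsilon_3 = \eta \neq 0$. The twisted $K$-homology vanishes because $K_*(S^3,\eta) = 0$, whereas that of the constant system does not. This proves the claim.\\

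Over $\CP^2$ take $W = \mathcal{O}(1)$ and $W' = \mathcal{O}(3)$, both with zero flux. Then (iv) holds. The cubing map $\PP(W) \to \PP(W')$ preserves the twists, so Lemma \ref{point} gives (ii) and (iii). By Proposition \ref{exist} the envelopes are $\mathcal{O}(1) \oplus \mathbb{C}$ and $\mathcal{O}(3) \oplus \mathbb{C}$. Their first Pontryagin numbers are $1$ and $9$, so (i) fails.
\end{proof}
\end{prop}

\subsection{Natural dualities}

\begin{prop}\label{rigid}
Suppose that for each $M$ we have a bijection $\Phi$ of the set of isomorphism classes of odd pairs over $M$, commuting with pull-backs, such that $K_M(\Phi(E,\tau)) \simeq K_M(E,\tau)$ for all $(E,\tau)$. Then $\Phi$ is either the identity or T-duality.
\begin{proof}
By Proposition \ref{class}, $\Phi$ is induced by a self-equivalence of $\cR$. This acts on the $2$-connected cover $K(\Z,3)$ by a sign. If the sign were $-1$, then $\Phi$ would take $(M \times S^1,(\theta,\eta))$ to $(M \times S^1,(\theta,-\eta))$ for every $\eta \in H^3(M,\Z)$. Twisting the resulting equivalence by $\eta$ would give $K_*(M,2\eta;\Z_2) \simeq K_*(M;\Z_2) \neq 0$. But $K_*({\rm SU}(3),2\eta) = 0$ for a generator $\eta$ \cite{dou}. So $\Phi$ is the identity on $\pi_3$.

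The Postnikov invariant $\kappa$ of $\tilde{\cR}$ generates the kernel of $H^4(K(\Z^2,2),\Z) \to H^4(\tilde{\cR},\Z)$. This kernel contains $2c\hat{c}$, so $\kappa$ is a non-zero multiple of $c\hat{c}$. Since $\Phi$ is the identity on $\pi_3$, its action on $\pi_2$ preserves $\kappa$. It therefore sends $(c,\hat{c})$ to $\pm(c,\hat{c})$ or $\pm(\hat{c},c)$. T-duality satisfies the hypotheses by Proposition \ref{main}, so after composing with it we may assume the first case.

Let $(W,h)$ be the universal pair and $(W',h')$ its image. They have the same $\xi$. By the last part of Proposition \ref{class} they also have the same $c$ and $\hat{c}$, for a suitable identification of orientation systems. The classification of circle bundles \cite[Section 3.1]{bar1} and the Gysin sequence now allow us to take $W' = W$ and $h' = h + \pi^*\eta$, with $\eta \in H^3(\cR,\Z)$.

The classes $\epsilon_3$ of the two pairs differ by $\eta$ mod $2$. Restriction to the $3$-skeleton of $\cR$ is injective on $H^3$, so Proposition \ref{converse} shows that $\eta \in 2H^3(\cR,\Z)$. On the other hand $\kappa \neq 0$ implies $H^3(\tilde{\cR},\Z) = 0$, and the transfer then gives $2H^3(\cR,\Z) = 0$. Thus $\eta = 0$ and $\Phi$ is the identity.
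\end{proof}
\end{prop}

\section{Examples}\label{examps}

\subsection{Projective spaces}

Take $W = \mathcal{O}(1)$ over $\CP^n$ with zero flux, so that $E = \RP^{2n+1}$. The T-dual is $\CP^n \times S^1$ with twist $(\theta,x\theta)$, where $x$ is the hyperplane class. Hence
\begin{equation*}
\Omega_*(\RP^{2n+1},(\alpha,0)) \simeq \Omega_*(\CP^n \times S^1,(\theta,x\theta)).
\end{equation*}
For $n = \infty$ the left side is ${\rm Pin}^c$ bordism. On the right side the monodromy around $S^1$ is $-u$, where $u$ changes the $\Spinc$ structure of a manifold over $\CP^\infty$ by the given complex line bundle. The Wang sequence becomes an exact sequence
\begin{equation*}
\dots \to \Omega_k(\CP^\infty) \xrightarrow{\ 1+u \ } \Omega_k(\CP^\infty) \to \Omega_k^{{\rm Pin}^c} \to \Omega_{k-1}(\CP^\infty) \to \dots
\end{equation*}

\subsection{Circle bundles over compact surfaces}

Let $M$ be a closed surface, orientable or not, and let $x$ generate $H^2(M,\Z)$. By Proposition \ref{converse} there are exactly two duality classes of odd pairs over $M$, distinguished by (\ref{eps2}). They are represented by $M \times S^1$ with the twists $(\theta,0)$ and $(\theta,x\theta)$. In particular every odd pair over $M$ is dual to a product.

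The spectral sequence for twisted $K$-theory over $M$ has $E_2^{p,q} = H^p(M,\Z_2)$ for odd $q$ and zero for even $q$, which determines $K^0$. For the products, the Wang sequence gives $K^1 = K^0(M)/(1+\mathcal{L})$, where $\mathcal{L}$ is the complex line bundle with Chern class $0$ or $x$. Here we use that $1+\mathcal{L}$ acts as $2$ on the torsion-free group $K^1(M)$. Duality therefore settles the extension problem for all odd pairs:
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
$i$ & $K^i(E,\tau)$, $\epsilon_2 = 0$ & $K^i(E,\tau)$, $\epsilon_2 \neq 0$ \\
\hline
$0$ & $H^1(M,\Z_2)$ & $H^1(M,\Z_2)$ \\
$1$ & $\Z_2 \oplus \Z_2$ & $\Z_4$ \\
\hline
\end{tabular}
\end{equation*}
Over $S^2$, the duality class of the lens space with Chern number $2j$ and $k$ units of flux depends only on the parity of $j+k$. Over $\RP^2$, the flag manifold $\PP(T\RP^2)$ with zero flux has $\epsilon_2 = 0$. This non-orientable circle bundle is thus dual to $\RP^2 \times S^1$ with zero flux.

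\subsection{Circle bundles over four-manifolds}

Let $M$ be a closed simply connected $4$-manifold. Odd pairs correspond to classes $c,\hat{c} \in H^2(M,\Z)$ with $c\hat{c} = 0$, up to a common sign. The envelope has $e = 0$, $w_2 = c + \hat{c}$ and $p_1 = c^2 + \hat{c}^2$. These classes determine the oriented bundle $U$ \cite{dw}. The orientation in turn determines $h$, since $H^1(M,\Z_2) = H^3(M,\Z) = 0$. So two odd pairs are dual exactly when
\begin{equation*}
c + \hat{c} = c' + \hat{c}' \pmod 2, \qquad c^2 + \hat{c}^2 = c'^2 + \hat{c}'^2.
\end{equation*}
T-duality is the solution $(c',\hat{c}') = (\hat{c},c)$.

\subsection{Comparison with even pairs}\label{even}

Oddness cannot be dropped from Proposition \ref{main}. The Hopf bundle $S^3 \to S^2$ with zero flux is T-dual to $S^2 \times S^1$ with one unit of flux \cite{bem}. On both sides twisted bordism begins with $\Z$ in degree $0$, but in degree $1$ the groups are $0$ and $\Z$. No shift in degree makes them isomorphic.

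Nor can the circle be moved inside the sphere bundle of \cite{bs}. The trivial rank $4$ bundle over $S^2$ splits as $\mathcal{O}(j) \oplus \mathcal{O}(-j)$ for each $j \ge 1$. The unit flux on its sphere bundle restricts to $\pm j$ units on the lens space $S(\mathcal{O}(j))$. The twisted $K$-groups of this pair are both $\Z_j$, so they depend on the splitting.

\end{document}
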